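\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{con}[defi]{Construction}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\id}{\operatorname{id}}

\title{Frobenius Telescopes and Maps of $F$-finite Animated Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
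We give a short proof of Fink's theorem that a map of $F$-finite animated rings is the composite of a free map of finite type, a relatively perfect map, and a surjection. The relatively perfect algebra is obtained by iterating a single endomorphism of a polynomial algebra. It is therefore flat, whether or not the rings are Noetherian. In the Noetherian case, we replace its $H^0$ by an ordinary adic completion and run the iteration a second time. The proof uses neither homotopy limits of rings nor regular rings, and it yields Gabber's theorem on Noetherian $F$-finite rings as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\renewcommand{\thedefi}{\Alph{defi}}

Every algebra is a quotient of a polynomial algebra, in general on infinitely many variables. Fink \cite{Fin25} showed that for $F$-finite rings of characteristic $p$, finitely many variables suffice if one inserts a relatively perfect map. The purpose of this article is to prove that theorem by a more elementary construction, which also gives a stronger conclusion.

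We first describe the construction for a map $R\to S$ of ordinary $F$-finite rings. After adjoining finitely many variables to $R$, we may assume that $S=S^p[R]$. Let $P$ be the polynomial $R$-algebra with one variable $y_s$ for each $s\in S$. For each $s$, choose an expression $s=\sum_i r_is_i^p$ with $r_i\in R$ and $s_i\in S$, and define
\[
u\colon P\to P,\qquad y_s\mapsto \sum_i r_i\,y_{s_i}^p .
\]
The evaluation map $P\to S$ is invariant under $u$, so it extends to a surjection from
\[
T=\colim\bigl(P\xrightarrow{\ u\ }P\xrightarrow{\ u\ }P\xrightarrow{\ u\ }\cdots\bigr).
\]
As a filtered colimit of polynomial algebras, $T$ is flat over $R$. Since $u$ factors through the relative Frobenius of $P$, a one-line computation shows that $T$ is relatively perfect. The same argument applies to animated rings.

The algebra $T$ is usually not Noetherian. If $R$ and $S$ are Noetherian, however, then so is the completion of $T$ along the kernel of $T\to S$. For animated rings we complete only $H^0(T)$, and we obtain an animated ring from the result by a second colimit of the same shape.

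\subsection*{Outline and Main Results}
Section~\ref{sec:frobenius} recalls the relative Frobenius map. In Section~\ref{sec:telescope} we study colimits of the above kind, which we call \emph{Frobenius telescopes}, and prove the following statement (Proposition~\ref{prop:cover}). It has no finiteness hypotheses.

\begin{prop}\label{prop:A}
Every relatively semiperfect map of animated $\FF_p$-algebras is the composite of a flat, relatively perfect map and a map that is surjective on $H^0$.
\end{prop}

Section~\ref{sec:noetherian} treats the Noetherian case, and Section~\ref{sec:factorization} deduces the main result (Theorem~\ref{thm:main}).

\begin{thm}\label{thm:B}
For a map $R\to S$ of $F$-finite animated $\FF_p$-algebras, there is a factorization
\[
R\to R'\to T\to S
\]
such that $R'$ is free of finite type over $R$, the algebra $T$ is flat and relatively perfect over $R'$, the map $H^0(T)\to H^0(S)$ is onto, and the following hold:
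\begin{enumerate}
\item[(i)] If $R$ is $n$-coconnective, then so are $R'$ and $T$.
\item[(ii)] If $R$ and $H^0(S)$ are Noetherian, then so are $R'$ and $T$.
\end{enumerate}
\end{thm}

This contains \cite[Theorems B and 5.7]{Fin25}, where flatness and (i) are obtained only when $H^0(R)$ is Noetherian. Part (ii) follows from Section~\ref{sec:noetherian}; all the other assertions already follow from Proposition~\ref{prop:A}.

The proof in \cite{Fin25} develops an inverse limit perfection for possibly nonconnective derived rings, and takes $T$ to be a pushout formed from two such limits. For (i) and (ii) it relies on three further theorems: Gabber's theorem that certain of these limits are Noetherian \cite[Remark~13.6]{Gab04}, Kunz's regularity criterion \cite{Kun69}, and Gabber's theorem that relatively perfect algebras over regular rings are flat \cite[Proposition~5.2]{Kat86}. The earlier factorization theorem of Blickle and Fink \cite{BF25} for discrete Noetherian rings also starts from Gabber's inverse limit; see \cite{BBST} for a recent account of that limit. None of this is used here. Beyond the foundations of simplicial rings, we need only the Tor criterion for flatness and textbook facts about adic completion.

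Several ideas are borrowed. The choice of $R'$ is that of \cite[Lemma~4.15]{Fin25}. The telescope is a variant of the colimit perfection and of Kato's relative perfection \cite{Kat86}; unlike the latter, it depends on a choice and requires nothing of the base. That Frobenius kills higher homotopy is due to Bhatt and Scholze \cite{BS17}. Noetherian completions of non-Noetherian $F$-finite rings, and the comparison of ordinary and Frobenius powers of an ideal that is not finitely generated, occur for tensor products in \cite[Sections~2 and~3]{BF25}, following \cite{BBST}.

\subsection*{Notation and Terminology}
All rings, animated or not, are commutative $\FF_p$-algebras. Indexing is cohomological, so $H^{-i}=\pi_i$. An animated ring $R$ is \emph{$n$-coconnective} if $H^k(R)=0$ for $k<n$. It is \emph{$F$-finite} if the Frobenius of $H^0(R)$ is finite. It is \emph{Noetherian} if $H^0(R)$ is Noetherian and each $H^k(R)$ is a finite $H^0(R)$-module. For an ideal $J$ of an ordinary ring, $J^{[p]}$ is the ideal generated by the $p$-th powers of the elements of $J$.

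We write $[X,X']=\pi_0\Map_R(X,X')$ for the set of homotopy classes of maps of animated $R$-algebras. The free $R$-algebra on a set $Y$ is denoted $R[Y]$. Thus $\Map_R(R[Y],X)\simeq X^Y$ and $[R[Y],X]=H^0(X)^Y$.

\renewcommand{\thedefi}{\thesection.\arabic{defi}}

\section{The relative Frobenius map}\label{sec:frobenius}

Animated rings are modeled by simplicial commutative rings \cite[Section~25.1]{Lur18}, and the Frobenius $F=F_X$ of such a ring $X$ is the $p$-th power map in each simplicial degree. For an animated $R$-algebra $X$, put
\[
X^{(1)}=X\otimes^L_{R,F}R,
\]
regarded as an $R$-algebra through the second factor. The functor $(-)^{(1)}$ is left adjoint to the restriction of scalars $F_*$ along $F_R$. The \emph{relative Frobenius}
\[
F_{X/R}\colon X^{(1)}\to X
\]
is the map adjoint to $F_X\colon X\to F_*X$. If $X$ is represented by a cofibrant simplicial $R$-algebra, then $X^{(1)}$ is computed degreewise and $F_{X/R}(x\otimes r)=x^pr$. The relative Frobenius is natural in $X$ and compatible with base change in $R$.

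For an ordinary algebra $B$ over an ordinary ring $A$, we call the underived map $B\otimes_{A,F}A\to B$ the \emph{ordinary relative Frobenius}. Since $H^0$ preserves pushouts, $H^0(F_{X/R})$ is the ordinary relative Frobenius of $H^0(X)$ over $H^0(R)$.

\begin{defi}
An animated $R$-algebra $X$ is \emph{relatively perfect} if $F_{X/R}$ is an equivalence, and \emph{relatively semiperfect} if $H^0(F_{X/R})$ is onto. It is \emph{flat} if $H^0(X)$ is flat over $H^0(R)$ and the natural maps
\begin{equation}\label{eq:flat}
H^k(R)\otimes_{H^0(R)}H^0(X)\to H^k(X)
\end{equation}
are bijective for all $k$.
\end{defi}

Free algebras are flat, and flatness is preserved by composition and filtered colimits. By \cite[Theorem~7.2.2.15]{Lur17}, $X$ is flat if and only if $X\otimes_R^LM$ is discrete for every ordinary $H^0(R)$-module $M$.

The next fact is from \cite[Proposition~11.6]{BS17}. We include a known short proof, which goes back to Gabber.

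\begin{lem}\label{lem:zero}
The Frobenius of an animated ring $X$ is zero on $H^k(X)$ for $k<0$.
\end{lem}
\begin{proof}
Take $0$ as the base point. The multiplication $X\times X\to X$ is constant on $X\times\{0\}$ and on $\{0\}\times X$, so it induces zero on $\pi_i(X\times X)=\pi_i(X)\times\pi_i(X)$ for $i>0$. Frobenius is the pointed map $x\mapsto(x,x^{p-1})$ followed by multiplication.
\end{proof}

\section{Frobenius Telescopes}\label{sec:telescope}

Both relatively perfect algebras in the proof of the main theorem come from the following construction.

\begin{con}\label{con:telescope}
Let $P$ be an animated $R$-algebra, and let $\varphi\colon P\to P^{(1)}$ be any map of $R$-algebras. Put $u=F_{P/R}\circ\varphi$. The \emph{Frobenius telescope} of $\varphi$ is the $R$-algebra
\[
T=\colim\bigl(P\xrightarrow{\ u\ }P\xrightarrow{\ u\ }P\xrightarrow{\ u\ }\cdots\bigr).
\]
\end{con}

\begin{lem}\label{lem:telescope}
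The Frobenius telescope $T$ is relatively perfect over $R$. Moreover, every map of $R$-algebras $f\colon P\to S$ with $fu\simeq f$ extends from the first copy of $P$ to a map $T\to S$.
\end{lem}
\begin{proof}
Represent $P$ by a cofibrant simplicial $R$-algebra and $\varphi$ by a homomorphism. This is possible because all simplicial rings are fibrant. If $x$ is a simplex of $P$ and $\varphi(x)=\sum_i x_i\otimes r_i$, then
\[
u^{(1)}(x\otimes1)=\sum_i x_i^pr_i\otimes 1=\sum_i x_i^p\otimes r_i^p=\varphi(x)^p=\varphi\bigl(F_{P/R}(x\otimes1)\bigr).
\]
Hence $u^{(1)}=\varphi\circ F_{P/R}$. So in the sequence
\[
P^{(1)}\xrightarrow{\ F_{P/R}\ }P\xrightarrow{\ \varphi\ }P^{(1)}\xrightarrow{\ F_{P/R}\ }P\xrightarrow{\ \varphi\ }\cdots,
\]
the copies of $P^{(1)}$ form a system with colimit $T^{(1)}$, and the copies of $P$ form a system with colimit $T$. Both systems are cofinal. The induced map $F_{T/R}\colon T^{(1)}\to T$ is therefore an equivalence.

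A map $T\to S$ is specified by maps $f_j\colon P\to S$ for $j\ge0$, together with homotopies $f_{j+1}u\simeq f_j$. For the second assertion, take $f_j=f$ for all $j$.
\end{proof}

We first apply this to a free algebra.

\begin{prop}\label{prop:cover}
Let $S$ be a relatively semiperfect animated $R$-algebra. Then there is a flat, relatively perfect $R$-algebra $T$ with a map of $R$-algebras $T\to S$ that is surjective on $H^0$.
\end{prop}
\begin{proof}
Choose a free algebra $P=R[Y]$ and a map $f\colon P\to S$ that is surjective on $H^0$. Then
\[
f\circ F_{P/R}\simeq F_{S/R}\circ f^{(1)}\colon P^{(1)}\to S
\]
is also surjective on $H^0$. As $P$ is free, there is a map $\varphi\colon P\to P^{(1)}$ with $f\circ F_{P/R}\circ\varphi\simeq f$. By Lemma~\ref{lem:telescope}, the telescope $T$ of $\varphi$ is relatively perfect and $f$ extends to it. It is flat because it is a filtered colimit of free algebras.
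\end{proof}

\section{The Noetherian Case}\label{sec:noetherian}

To make the algebra of Proposition~\ref{prop:cover} Noetherian, we complete its $H^0$, lift the completion to an animated ring, and check that the lift is flat. The first step concerns ordinary rings only.

\begin{prop}\label{prop:completion}
Let $A$ be an $F$-finite ring, and let $C$ be an $A$-algebra whose ordinary relative Frobenius is bijective. Let $I\subset C$ be an ideal such that $C/I$ is Noetherian. Then $B=\varprojlim_n C/I^n$ is Noetherian, and its ordinary relative Frobenius over $A$ is bijective.
\end{prop}
\begin{proof}
For any ideal $J\subset C$, the relative Frobenius of $C$ induces an isomorphism
\[
(C/J)\otimes_{A,F}A\cong C/J^{[p]}.
\]
Under it, the ordinary relative Frobenius of $C/J$ becomes the projection $C/J^{[p]}\to C/J$. The left side is a finite $C/J$-algebra because $A$ is $F$-finite. Hence:
\begin{equation}\label{eq:star}
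\text{if $C/J$ is Noetherian, then so is $C/J^{[p]}$.}\tag{$\star$}
\end{equation}

Since $I^{[p]}\subset I^2$, it follows that $C/I^2$ is Noetherian. So $I/I^2$ is generated by finitely many elements $t_1,\dots,t_r\in I$. The ring $B$ is complete and separated for the filtration $B_n=\ker(B\to C/I^n)$. Its graded ring $\gr B=\bigoplus_n I^n/I^{n+1}$ is generated over $C/I$ by the $t_i$, and so is Noetherian. By the usual successive approximation, finitely many elements of an ideal $\mathfrak b\subset B$ generate $\mathfrak b$ as soon as their initial forms generate $\gr\mathfrak b$. Thus $B$ is Noetherian, and $B_n$ is generated by the monomials of degree $n$ in the $t_i$. In particular, $B_n=I^nB$.

A finite module over an adically complete Noetherian ring is complete \cite[Proposition~10.13]{AM69}. Applied to the $B$-module $B\otimes_{A,F}A$, this gives
\[
B\otimes_{A,F}A\cong\varprojlim_n\bigl((C/I^n)\otimes_{A,F}A\bigr)\cong\varprojlim_n C/(I^n)^{[p]},
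\]
and the ordinary relative Frobenius of $B$ is the limit of the projections $C/(I^n)^{[p]}\to C/I^n$. It remains to see that $(I^n)^{[p]}$ contains a power of $I$. The ring $C/I^n=B/B_n$ is Noetherian, hence so is $C/(I^n)^{[p]}$ by \eqref{eq:star}. The image of $I$ in the latter ring consists of nilpotent elements, and is therefore a nilpotent ideal.
\end{proof}

The second step is another telescope. Liftings of this kind are usually obtained by deformation theory along the Postnikov tower, which we do not need.

\begin{prop}\label{prop:lifting}
Let $R\to S$ be a map of animated rings, and put $A=H^0(R)$. Let $B$ be an ordinary $A$-algebra whose ordinary relative Frobenius is bijective, and let $g\colon B\to H^0(S)$ be a map of $A$-algebras. Then there is a relatively perfect $R$-algebra $T$ with $H^0(T)=B$, and a map of $R$-algebras $T\to S$ inducing $g$.
\end{prop}
\begin{proof}
Write $B=A[Y]/(Z)$ for a set of relations $Z\subset A[Y]$, and put
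\[
P=R[Y]\otimes^L_{R[Z]}R,
\]
where the variable indexed by $z\in Z$ maps to $z$ in $R[Y]$ and to $0$ in $R$. Then $H^0(P)=B$. For every $R$-algebra $X$, the anima $\Map_R(P,X)$ is the fiber over $0$ of the map $X^Y\to X^Z$ that evaluates the relations. The long exact homotopy sequence shows that
\[
[P,X]\to\Hom_A\bigl(B,H^0(X)\bigr)
\]
is onto, and that its fibers are the orbits of an action of $H^{-1}(X)^Z$ which is natural in $X$.

We may therefore choose a map $h\colon P\to S$ inducing $g$, and a map $\varphi\colon P\to P^{(1)}$ inducing the inverse of $B\otimes_{A,F}A\to B$. Then $u=F_{P/R}\circ\varphi$ is the identity on $H^0$. Hence the telescope $T$ of $\varphi$ is a relatively perfect $R$-algebra with $H^0(T)=B$.

The maps $hu$ and $h$ agree on $H^0$, so they lie in the same orbit of $H^{-1}(S)^Z$. By Lemma~\ref{lem:zero}, the map of $R$-algebras $F_S\colon S\to F_*S$ is zero on $H^{-1}$. Hence $F_S\circ hu=F_S\circ h$ in $[P,F_*S]$. By adjunction, this says that
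\[
hu\circ F_{P/R}=h\circ F_{P/R}\quad\text{in }[P^{(1)},S].
\]
Precomposing with $\varphi$ gives $huu\simeq hu$. So Lemma~\ref{lem:telescope} extends $f=hu$ to a map $T\to S$, and this map induces $g$.
\end{proof}

For the third step, we show that flatness is automatic. Over a discrete regular base, this goes back to Gabber \cite[Proposition~5.2]{Kat86}. The case of a field is treated as in \cite[Lemma~2.7]{Fin25}.

\begin{prop}\label{prop:flat}
If $H^0(R)$ is Noetherian, then every relatively perfect animated $R$-algebra $T$ is flat.
\end{prop}
\begin{proof}
Call an $H^0(R)$-module $M$ \emph{good} if $T\otimes^L_RM$ is discrete. Good modules are closed under extensions and filtered colimits, so it suffices to show that all cyclic modules are good. Suppose not. Since $H^0(R)$ is Noetherian, it has a quotient $D$ that is not good but whose proper quotients are all good.

Let $0\neq x\in D$. The exact sequence
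\[
0\to D/\Ann(x)\xrightarrow{\ x\ }D\to D/xD\to0
\]
shows that $\Ann(x)=0$, as otherwise $D$ would be good. Its long exact sequence then shows that $x$ acts injectively on $H^k(T\otimes^L_RD)$ for all $k\le 0$. Thus $D$ is a domain, say with fraction field $K$, and $H^k(T\otimes^L_RD)$ embeds into $H^k(U)$, where $U=T\otimes^L_RK$.

By base change, $U$ is relatively perfect over $K$. For $k<0$, the $K$-linear bijection
\[
H^k(F_{U/K})\colon H^k(U)\otimes_{K,F}K\to H^k(U)
\]
sends $y\otimes1$ to $H^k(F_U)(y)$, which is zero by Lemma~\ref{lem:zero}. Hence $H^k(U)=0$ for $k<0$. So $D$ is good, a contradiction.
\end{proof}

\section{Factorization of $F$-finite Maps}\label{sec:factorization}

We now assemble the main result. As in \cite[Theorem~5.7]{Fin25}, the free algebra $R'$ may be prescribed.

\begin{thm}\label{thm:main}
Let $R\to S$ be a map of $F$-finite animated $\FF_p$-algebras. Then there is a map of $R$-algebras $R'=R[x_1,\dots,x_m]\to S$ that makes $S$ relatively semiperfect over $R'$. Every such map has a factorization
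\[
R'\to T\to S
\]
in which $T$ is flat and relatively perfect over $R'$, the second map is surjective on $H^0$, and the following hold:
\begin{enumerate}
\item[(i)] If $R$ is $n$-coconnective, then so are $R'$ and $T$.
\item[(ii)] If $H^0(R)$ and $H^0(S)$ are Noetherian, then so is $H^0(T)$. If in addition $R$ is Noetherian, then so are $R'$ and $T$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first assertion, send the $x_i$ to generators of $H^0(S)$ over its subring of $p$-th powers.

Given $R'\to S$, let $R'\to T_0\to S$ be a factorization as in Proposition~\ref{prop:cover}. If $H^0(R)$ or $H^0(S)$ is not Noetherian, we take $T=T_0$.

Suppose that both are Noetherian. Then $A=H^0(R')=H^0(R)[x_1,\dots,x_m]$ is Noetherian and $F$-finite. Apply Proposition~\ref{prop:completion} to $C=H^0(T_0)$ and $I=\ker(C\to H^0(S))$. This gives a Noetherian $A$-algebra $B$ with bijective ordinary relative Frobenius, together with a surjection $B\to C/I=H^0(S)$. Proposition~\ref{prop:lifting} lifts $A\to B\to H^0(S)$ to a factorization $R'\to T\to S$ with $T$ relatively perfect and $H^0(T)=B$. By Proposition~\ref{prop:flat}, $T$ is flat over $R'$.

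In both cases $R'$ and $T$ are flat over $R$. The isomorphisms \eqref{eq:flat} for $X=R'$ and $X=T$ now give (i) and the second part of (ii).
\end{proof}

The case $n=0$ of (i) removes the Noetherian hypothesis from the discreteness assertion in \cite[Corollary~5.8]{Fin25}.

\begin{cor}\label{cor:discrete}
For a homomorphism $R\to S$ of ordinary $F$-finite rings, $S$ is a quotient of an ordinary $R$-algebra $T$ that is flat and relatively perfect over some $R[x_1,\dots,x_m]$. If $R$ and $S$ are Noetherian, then $T$ can be chosen Noetherian.
\end{cor}

Over the prime field, we recover the theorem of \cite[Remark~13.6]{Gab04}.

\begin{cor}[Gabber]
Every Noetherian $F$-finite ring is a quotient of a regular $F$-finite ring.
\end{cor}
\begin{proof}
Take $R=\FF_p$ in Corollary~\ref{cor:discrete}. The Frobenius of $T$ is a base change of that of $\FF_p[x_1,\dots,x_m]$, so it is finite free. A Noetherian ring with flat Frobenius is regular \cite[Theorem~2.1]{Kun69}.
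\end{proof}

\begin{rem}
Our algebra $T$ depends on choices, and in general it differs from the algebra of \cite[Construction~5.1]{Fin25}. The coconnectivity and Noetherian assertions made there about that particular algebra also follow from Section~\ref{sec:noetherian}. It is relatively perfect over $R'$, so Proposition~\ref{prop:flat} makes it flat when $H^0(R)$ is Noetherian. Its $H^0$ is a quotient of a ring $C$ that is relatively perfect over a polynomial $\FF_p$-algebra of finite type and complete for the Frobenius powers of $I=\ker(C\to H^0(S))$; see \cite[Example~4.7]{Fin25}. If $H^0(S)$ is Noetherian, then \eqref{eq:star} shows that these are cofinal with the ordinary powers of $I$. Hence $C$ is Noetherian by Proposition~\ref{prop:completion}.
\end{rem}

\begin{thebibliography}{BBST26}

\bibitem[AM69]{AM69}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

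\bibitem[BBST26]{BBST}
B.~Bhatt, M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005, 2026.

\bibitem[BF25]{BF25}
M.~Blickle and D.~Fink, \emph{$L$-smooth factorization for Noetherian $F$-finite rings}, arXiv:2501.09437, 2025.

\bibitem[BS17]{BS17}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[Fin25]{Fin25}
D.~Fink, \emph{Relative inverse limit perfection of derived commutative rings}, arXiv preprint, June 2025.

\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric Aspects of Dwork Theory, Vol.~II, de Gruyter, 2004, 711--734.

\bibitem[Kat86]{Kat86}
K.~Kato, \emph{Duality theories for the $p$-primary \'etale cohomology.~I}, in: Algebraic and Topological Theories (Kinosaki, 1984), Kinokuniya, 1986, 127--148.

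\bibitem[Kun69]{Kun69}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher Algebra}, 2017, available on the author's website.

\bibitem[Lur18]{Lur18}
J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018, available on the author's website.

\end{thebibliography}

\end{document}
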